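# Homogenization of bending plates without periodicity and at the critical scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive nonlinear bending theories for composite plates of thickness $h\to0$ from three-dimensional elasticity. For every composite, periodic or not, whose linearized response homogenizes below the length $\sqrt h$, the Γ-limit is a Kirchhoff energy. For period $\varepsilon$ with $\varepsilon^2\sim h$, the open critical regime, we identify the limit by a nonlinear cell problem under a stability condition. The condition holds for every material up to an explicit curvature, and for a class of corrugated plates at all curvatures. The limit is in general not quadratic, and a solvable example shows that the condition cannot be dropped. Finally, for unrestricted composites the limit can be nonlocal.

## 1. Introduction

### 1.1 Setting

Let $\omega\subset\mathbb R^2$ be a bounded Lipschitz domain with piecewise $C^1$ boundary, $I=(-\frac12,\frac12)$ and $Y=(0,1)^2$. Let $\mathbb S$ be the space of symmetric $2\times2$ matrices. Planar vectors and matrices are extended to three dimensions by zeros. The mean of $g$ over $U$ is $\langle g\rangle_U$. The thickness $h$ runs through a sequence tending to $0$.

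As in [V1], an *admissible composite* is a family of frame-indifferent Borel functions $W^h:\mathbb R^2\times I\times\mathbb R^{3\times3}\to[0,\infty]$ such that, for constants $0<\alpha\le\beta$:

- $W^h\ge\alpha\operatorname{dist}^2(\cdot,SO(3))$ everywhere;
- $W^h\le\beta\operatorname{dist}^2(\cdot,SO(3))$ in a fixed neighbourhood of $SO(3)$;
- $W^h(x,\mathrm{Id}+G)=Q^h(x,G)+o(|G|^2)$ uniformly in $x$ and $h$, with $Q^h(x,\cdot)$ quadratic.

With $x=(x',x_3)$ and $\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3)$, the bending energy is
$$\mathcal E^h(y)=h^{-2}\int_{\omega\times I}W^h(x,\nabla_hy)\,dx .$$
We write $\mathcal E^-$ and $\mathcal E^+$ for its lower and upper Γ-limits in $L^2$, and $\mathcal E(u)$ for their value where they agree. By [FJM1], both are infinite outside the set $H^2_{\rm iso}$ of $H^2$ isometric immersions $u:\omega\to\mathbb R^3$. For such $u$ put $n=\partial_1u\wedge\partial_2u$ and $\mathrm{II}_u=\nabla u^T\nabla n$. Then $\det\mathrm{II}_u=0$.

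### 1.2 Previous results

Friesecke, James and Müller [FJM1] treated homogeneous plates, and Schmidt [S] layered ones. In the von Kármán scaling, where $h^{-4}$ replaces $h^{-2}$, Velčić [V1] proved that every admissible composite has a local limit of von Kármán type along a subsequence.

In the bending scaling, limits are known for the following structures:

- period $\varepsilon\lesssim h$ (Hornung–Neukamm–Velčić [HNV]) and $\varepsilon^2\ll h\ll\varepsilon$ (Velčić [V2]);
- period $\varepsilon$ with $h\ll\varepsilon^2$ and no dependence on $x_3$ (Cherdantsev–Cherednichenko [CC]; see Neukamm–Olbermann [NO] for the two-dimensional model);
- two periodic scales [BDF], and ergodic or locally periodic media on the scale $h$ [HPV, BNPS];
- arbitrary oscillations in $x_3$ alone (Marohnić–Velčić [MV]).

Two problems were left open and, to my knowledge, have remained so.

1. The bending plate without periodicity. It is recorded as open in [MV], and [V2] suggests that a general theory is impossible.
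2. The critical regime $h\sim\varepsilon^2$, stated as open in [V2] and [CC].

### 1.3 Results

For a square $S$ and $E,K\in\mathbb S$, define the clamped linear energy
$$m_h(S;E,K)=\min\Big\{\frac1{|S|}\int_{S\times I}Q^h(x,E+x_3K+\nabla_h\psi):\ \psi\in H^1,\ \psi=0\text{ on }\partial S\times I\Big\}.$$
For a quadratic form $q(E,K)$ write $\bar q(K)=\min_Eq(E,K)$.

**Theorem A (no periodicity).** *Let $W^h$ be admissible. Suppose that for all $t>0$ and $E,K\in\mathbb S$,*
$$m_h(z+t\sqrt h\,Y;E,K)\to q(z,E,K)\quad\text{in measure with respect to }z\in\omega. \tag{1}$$
*Then $\mathcal E^h$ Γ-converges, and $\mathcal E(u)=\int_\omega\bar q(z,\mathrm{II}_u)\,dz$ on $H^2_{\rm iso}$.*

Hypothesis (1) involves only linear elasticity and prescribes no structure. It holds along a subsequence for every period $o(\sqrt h)$, with a unit cell depending arbitrarily on $h$. It also holds almost surely for ergodic media on the scale $h$ (see Section 5).

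Now consider the critical regime
$$W^h(x,F)=W(x'/\varepsilon,x_3,F),\qquad W\ \ Y\text{-periodic},\qquad \varepsilon^2/h\to\lambda\in(0,\infty). \tag{2}$$
Let $Q$ be the quadratic form of $W$, and set
$$q(\xi,E,K)=\int_I\min_{b\in\mathbb R^3}Q(\xi,x_3,E+x_3K+b\otimes e_3)\,dx_3. \tag{3}$$
For $A\in\mathbb S$ with $\det A=0$ and $T=(B,w,\phi)\in\mathbb S\times H^1_{\rm per}(Y;\mathbb R^2)\times H^2_{\rm per}(Y)$, define
$$E_T=B+\operatorname{sym}\nabla w+\lambda\big(\phi A+\tfrac12\nabla\phi\otimes\nabla\phi\big),\qquad K_T=A-\nabla^2\phi,$$
$$J(A,T)=\int_Yq(\xi,E_T,K_T)\,d\xi,\qquad f(A)=\min_TJ(A,T). \tag{4}$$
The minimum exists by Korn's inequality and the compact embedding $H^2\subset W^{1,4}$.

At a critical point of $J(A,\cdot)$, the membrane stress $N=\frac12\partial_Eq(\xi,E_T,K_T)$ has zero mean and zero divergence. Hence $N=\operatorname{cof}\nabla^2\chi$ for a unique $\chi\in H^2_{\rm per}(Y)$ of mean zero.

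**Definition.** The matrix $A$ is *stable* if $J(A,\cdot)$ has a critical point such that
$$\int_{kY}\big(\bar q(\xi,H)-2\lambda\chi\det H\big)\,d\xi\ge0 \tag{5}$$
for all $k\in\mathbb N$ and all $kY$-periodic curl-free $H\in L^2_{\rm loc}(\mathbb R^2;\mathbb S)$.

For $H=\nabla^2\psi$ with $\psi$ periodic, the second term integrates to $\lambda\int N:\nabla\psi\otimes\nabla\psi$. So (5) is a no-buckling condition for a flat plate under the cell stress.

**Theorem B (critical regime).** *Assume (2) and let $u\in H^2_{\rm iso}$.*

1. *$\mathcal E^+(u)\le\int_\omega f(\mathrm{II}_u)$.*
2. *If $\mathrm{II}_u$ is stable almost everywhere, then $\mathcal E(u)=\int_\omega f(\mathrm{II}_u)$.*
3. *Every $A$ with $\det A=0$ and $\lambda|A|\le4\alpha/\beta$ is stable.*

No restriction is placed on the sequences converging to $u$.

For *corrugated plates* we can reach all curvatures. Take $W=a(\xi,x_3)\operatorname{dist}^2(F,SO(3))$, with $a$ between positive constants and
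$$\int_Ia\,dx_3=1,\qquad\int_Ix_3a\,dx_3=\sigma(\xi),\qquad\int_I(x_3-\sigma)^2a\,dx_3=d,$$
where $d>0$ is constant. Such an $a$ exists whenever $\|\sigma\|_\infty+\sqrt{3d}<\frac12$: take a small constant plus a multiple of the indicator of a suitable interval. This describes a stiff wavy layer in a soft matrix, and
$$q=|E+\sigma K|^2+d|K|^2 .$$

**Theorem C (corrugated plates).** *Assume (2) for such a material.*

1. *If $\sigma\in H^2_{\rm per}(Y)$ and $d\|\nabla^2\sigma\|_{L^2}^2+\frac14\|\nabla\sigma\|_{L^4}^4\le200d^2$, then $\mathcal E(u)=\int_\omega f(\mathrm{II}_u)$ on all of $H^2_{\rm iso}$.*

*Now let $\sigma=\sqrt{2rd}\cos2\pi\xi_1$ and $\kappa_0=4\pi^2\sqrt d/\lambda$, and put*
$$f_*(A)=d|A|^2+\frac{d\,r\,A_{22}^2}{1+(A_{22}/\kappa_0)^2}.$$

2. *If $r\le4$, then $\mathcal E(u)=\int_\omega f_*(\mathrm{II}_u)$ on all of $H^2_{\rm iso}$.*
3. *Let $r>4$ and $\kappa_\pm=\frac12\kappa_0(\sqrt r\pm\sqrt{r-4})$. For the cylinder $u_\kappa$ with $\mathrm{II}=\kappa\,e_2\otimes e_2$, $\kappa\ge0$,*
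$$\frac{\mathcal E(u_\kappa)}{|\omega|}=\begin{cases}d\,(2\sqrt r\,\kappa_0\kappa-\kappa_0^2),&\kappa_-<\kappa<\kappa_+,\\ f_*(\kappa\,e_2\otimes e_2),&\text{otherwise.}\end{cases}$$
*If $4<r\le8$ and $\kappa_-<\kappa<\kappa_+$, then $\mathcal E(u_\kappa)<\int_\omega f(\mathrm{II}_{u_\kappa})$.*

The density in part 2 is not homogeneous of degree two when $r>0$. So the length $\sqrt h$ in Theorem A is sharp. Part 3 shows that stability cannot be dropped from Theorem B. It confirms the expectation in [V2] that oscillations on other scales than $\varepsilon$ can be favourable. The interval of constant bending moment resembles the behaviour of tape springs [SP].

The last result shows that the theorem of [V1] has no unconditional analogue in bending.

**Theorem D (nonlocality).** *Let $\omega=(0,1)\times(-1,1)$ and $\omega_\pm=\omega\cap\{\pm x_2>0\}$. There is an admissible two-phase composite whose Γ-limits on $\omega$, $\omega_+$ and $\omega_-$ exist and satisfy*
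$$\mathcal E(u_0;\omega)>\mathcal E(u_0;\omega_+)+\mathcal E(u_0;\omega_-)$$
*for a cylinder $u_0$. In particular, no single energy density represents the limit on all three domains.*

**What is not proved.** For a general periodic material at unstable curvatures, I obtain only the upper and lower bounds of Proposition 4. Identifying the limit there remains open.

**Method.** Magnified at the length $\sqrt h$, a bending plate becomes a plate of thickness $\eta=\sqrt h$ with energy of order $\eta^4$. This is the von Kármán scaling, so [V1] applies to every blow-up. The blow-ups satisfy a nonlinear Gauss equation, which we handle by using $\chi$ as a Lagrange multiplier.

The blow-up method goes back to [FM]. Null Lagrangians were used to justify one-cell formulas in [NS], and Bloch-wave stability appears in [GMT]. The recovery sequence extends those of [S, V2].

## 2. Tools

Let $\mathsf S(F)$ be the upper left $2\times2$ block of $\sqrt{F^TF}-\mathrm{Id}$. Then $|\mathsf S(F)|\le\operatorname{dist}(F,SO(3))$.

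**(F) Compactness** [FJM1]. Sequences with bounded $\mathcal E^h$ are precompact in $L^2$ modulo constants. If such a sequence $y^h$ tends to $u$, then $u\in H^2_{\rm iso}$ and
$$K_h:=12h^{-1}\int_Ix_3\,\mathsf S(\nabla_hy^h)\,dx_3\rightharpoonup\mathrm{II}_u\quad\text{in }L^2(\omega).$$

**(D) Density** ([S, H, HNV]; stated in this form in [MV, §2.4]). There is an $H^2$-dense set of $u\in H^2_{\rm iso}\cap C^\infty(\bar\omega)$ with the following property. Every $B\in C^\infty(\bar\omega;\mathbb S)$ vanishing near $\{\mathrm{II}_u=0\}$ can be written as $B=\operatorname{sym}\nabla g+\gamma\,\mathrm{II}_u$, with $g$ and $\gamma$ smooth on $\bar\omega$.

Next let $\eta_n\to0$, and let $W_n$ be admissible with quadratic forms $Q_n$. We say that $(\eta_n,Q_n)$ *homogenizes to* $q(\xi,E,K)$ if, for all bounded open $U$ and all $E,K\in L^2(U;\mathbb S)$,
$$\inf_{(\psi_n)}\liminf_n\int_{U\times I}Q_n(\xi,x_3,E+x_3K+\nabla_{\eta_n}\psi_n)=\int_Uq(\xi,E,K),$$
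and the same holds with $\limsup$. The infimum is over sequences with $(\psi_{n,1},\psi_{n,2},\eta_n\psi_{n,3})\to0$ in $L^2$. We use three results of [V1], numbered as in its arXiv version.

**(K1)** [Lemmas 2.6, 2.8, 3.7, Proposition 2.9]. Some subsequence homogenizes. The limit is a quadratic form in $(E,K)$, lying between $\alpha$ and $\beta$ times $|E|^2+\frac1{12}|K|^2$. If all subsequential limits agree, the whole sequence homogenizes.

In (K2) and (K3), the sequence homogenizes to $q$.

**(K2)** [Lemma 3.8, Corollaries A.2, A.4]. Let $S$ be a square and $E,K\in L^2(S;\mathbb S)$. Along a subsequence there are $\varphi_n\rightharpoonup0$ in $H^2(S)$ and $\psi_n\to0$ in $L^2$, with $\nabla_{\eta_n}\psi_n$ bounded in $L^2$, such that
$$\int_{S\times I}Q_n\big(\xi,x_3,E+x_3(K-\nabla^2\varphi_n)+\nabla_{\eta_n}\psi_n\big) \tag{6}$$
tends to $\int_Sq(\xi,E,K)$. For each $\delta>0$ there are $\tilde\varphi_n,\tilde\psi_n$ with
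$$\sup_n\big(\|\tilde\varphi_n\|_{W^{2,\infty}}+\|\tilde\psi_n\|_\infty+\|\nabla_{\eta_n}\tilde\psi_n\|_\infty\big)<\infty,$$
$$\|\tilde\varphi_n-\varphi_n\|_{H^2}+\|\nabla_{\eta_n}(\tilde\psi_n-\psi_n)\|_{L^2}\le\delta .$$

**(K3)** Let $U$ be a disc, and let $\nu_n=\eta_n^{-4}\int_IW_n(\cdot,x_3,\nabla_{\eta_n}y_n)\,dx_3$ be bounded in $L^1(U)$. Along a subsequence there are $w\in H^1(U;\mathbb R^2)$ and $v\in H^2(U)$ such that
$$12\eta_n^{-2}\int_Ix_3\,\mathsf S(\nabla_{\eta_n}y_n)\,dx_3\rightharpoonup-\nabla^2v,$$
$$\liminf_n\int_U\rho\,\nu_n\ge\int_U\rho\,q\big(\xi,\operatorname{sym}\nabla w+\tfrac12\nabla v\otimes\nabla v,-\nabla^2v\big)$$
for all bounded continuous $\rho\ge0$. The first statement is the identification of the limiting strain in [FJM2]. The second is [V1, Theorem 2.11] on each subdisc, followed by a Vitali covering.

**Lemma 1.** *Let $(\eta_n,Q_n)$ homogenize to $q$.*

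*(a) If $\tau_n\to\tau$ in $\mathbb R^2$, the translates of $Q_n$ by $\tau_n$ homogenize to $q(\cdot+\tau)$.*

*(b) Let $S,E,K$ be as in (K2) and $\delta>0$. Along a subsequence there are $\varphi_n\to0$ in $C^1$ and $\psi_n\to0$ uniformly, both vanishing for $\xi$ near $\partial S$, such that $\nabla^2\varphi_n$ and $\nabla_{\eta_n}\psi_n$ are bounded in $L^\infty$ and the upper limit of (6) is at most $\int_Sq(\xi,E,K)+\delta$.*

*(c) For constant $E,K$, the clamped energies of $(\eta_n,Q_n)$ on $S$ converge to*
$$m(S)=\min_{w\in H^1_0,\ \phi\in H^2_0}\big\langle q(\cdot,E+\operatorname{sym}\nabla w,K-\nabla^2\phi)\big\rangle_S .$$
*Moreover, $m(S)\to q(\xi,E,K)$ as $S$ shrinks to a Lebesgue point $\xi$ of $q$.*

*Proof.* (a) Let $\tilde q$ be a subsequential limit of the translates. Take constant $E,K$ and squares $S'\Subset S$. Translating and restricting competitors gives $\int_{S'}\tilde q\le\int_{S+\tau}q$ and $\int_{S'+\tau}q\le\int_S\tilde q$. Hence $\tilde q=q(\cdot+\tau)$.

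(b) By Arzelà–Ascoli we may assume $\tilde\varphi_n\to\varphi$ in $C^1$ and $\tilde\psi_n\to\psi$ uniformly. Here $\varphi\in W^{2,\infty}$, the map $\psi$ is Lipschitz and independent of $x_3$, and $\|\nabla^2\varphi\|_{L^2}+\|\nabla\psi\|_{L^2}\le\delta$. Using $\tilde\varphi_n-\varphi$ and $\tilde\psi_n-\psi$ therefore changes (6) by $O(\delta)$.

Multiply both functions by a fixed cutoff that equals $1$ outside a thin boundary layer. Terms containing derivatives of the cutoff tend to zero uniformly. By the $L^\infty$ bounds, the energy in the layer is small if the layer is thin.

(c) For $(w,\phi)\in H^1_0\times H^2_0$ put $\Theta_n(w,\phi)=(w-x_3\nabla\phi,\ \phi/\eta_n)$. Then
$$\operatorname{sym}\nabla_{\eta_n}\Theta_n=\operatorname{sym}\nabla w-x_3\nabla^2\phi .$$
The upper bound follows from (b), with competitor $\Theta_n(w,\phi+\varphi_n)+\psi_n$.

Conversely, let $\psi_n$ be the clamped minimizers. By Korn's inequality, $(\psi_{n,1},\psi_{n,2},\eta_n\psi_{n,3})$ is bounded in $H^1$. The third column of its symmetric gradient tends to zero. So its limit points have the form $(w-x_3\nabla\phi,\phi)$ with $(w,\phi)\in H^1_0\times H^2_0$. Applying the definition of $q$ to $\psi_n-\Theta_n(w,\phi)$ gives the lower bound.

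Finally, let $\Sigma(\xi)$ be the gradient of $q(\xi,\cdot,\cdot)$ at $(E,K)$. Since $\operatorname{sym}\nabla w$ and $\nabla^2\phi$ have mean zero, expanding the square gives
$$0\le\langle q(\cdot,E,K)\rangle_S-m(S)\le C\big\langle|\Sigma-\langle\Sigma\rangle_S|^2\big\rangle_S .\qquad\square$$

## 3. A lower bound without boundary conditions

In this section $q$ is any $Y$-periodic form with the bounds in (K1). Write
$$\operatorname{curl}\operatorname{curl}E=\partial_{22}E_{11}-2\partial_{12}E_{12}+\partial_{11}E_{22}.$$
The adjoint of this operator is $\operatorname{cof}\nabla^2$. Call a pair $(E,K)\in L^2$ *compatible* if, in distributions,
$$\operatorname{curl}K=0,\qquad\operatorname{curl}\operatorname{curl}E=-\lambda\det K. \tag{7}$$
We have $\operatorname{curl}\operatorname{curl}(\nabla\phi\otimes\nabla\phi)=-2\det\nabla^2\phi$ and $\operatorname{curl}\operatorname{curl}(\phi A)=\operatorname{cof}A:\nabla^2\phi$. Since $\det A=0$, every pair $(E_T,K_T)$ is compatible.

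**Lemma 2.** *Let $\mathcal B(\xi,\cdot)$ be a quadratic form on $\mathbb S$ with bounded $Y$-periodic coefficients. Suppose $\int_{kY}\mathcal B(\xi,H)\ge0$ for all $k$ and all $kY$-periodic curl-free $H$. Then for compactly supported $V\in L^2(\mathbb R^2;\mathbb S)$ and $0<s\le1$,*
$$\int\mathcal B(\xi,V)\ge-C\big(s\|V\|_{L^2}^2+s^{-1}\|V\|_{L^2}\|\operatorname{curl}V\|_{L^2}\big).$$

*Proof.* Regard $V$ as $kY$-periodic for large $k$, and extend $\mathcal B$ to a Hermitian form. Decompose
$$V=\sum_\theta V_\theta,\qquad V_\theta=\sum_{m\in\mathbb Z^2}\hat V(m+\theta)e^{2\pi i(m+\theta)\cdot\xi},\qquad\theta\in k^{-1}\mathbb Z^2\cap[-\tfrac12,\tfrac12)^2 .$$
By periodicity, $\int\mathcal B$ is additive over $\theta$.

For $p\ne0$ let $\Pi_p$ be the orthogonal projection onto $\mathbb C\,p\otimes p$, and let $\Pi_0$ be the identity. A field is curl-free exactly when each Fourier coefficient is fixed by the corresponding $\Pi_p$. Also $|X-\Pi_pX|\le\sqrt2\,|Xp^\perp|/|p|$ for $p\ne0$.

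If $|\theta|\ge s$, apply $\Pi_{m+\theta}$ to each coefficient of $V_\theta$. This changes the field by at most $Cs^{-1}\|\operatorname{curl}V_\theta\|$ in $L^2$.

If $|\theta|<s$, multiply $V_\theta$ by $e^{-2\pi i\theta\cdot\xi}$, which preserves $\mathcal B$, and then apply $\Pi_m$ to each coefficient. This changes the field by at most $C(s\|V_\theta\|+\|\operatorname{curl}V_\theta\|)$.

In both cases the new field is periodic and curl-free, with norm at most $\|V_\theta\|$. Its energy is therefore nonnegative. Sum over $\theta$ and use Cauchy–Schwarz. $\square$

Fix a critical point $T_0$ of $J(A,\cdot)$, with strains $(E_0,K_0)$ and stress $N=\operatorname{cof}\nabla^2\chi$. Put
$$P=\tfrac12\partial_Kq(\xi,E_0,K_0)-\lambda\chi\operatorname{cof}K_0,\qquad M_A=\langle P\rangle_Y .$$
By (7), a variation of $\phi$ produces variations of the strains with $\operatorname{curl}\operatorname{curl}\dot E=-\lambda\operatorname{cof}K_0:\dot K$. So the Euler–Lagrange equation for $\phi$ is
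$$\operatorname{div}\operatorname{div}P=0. \tag{8}$$

Let $U_L$ be the disc of radius $L$ about $0$. Fix $\zeta\in C_c^\infty(U_1)$ with $\int\zeta^2=1$. Put $\zeta_L=L^{-1}\zeta(\cdot/L)$ and $\rho_L=\zeta_L^2$.

**Lemma 3.** *(a) For every $T$, with $D=E_T-E_0$ and $H=K_T-K_0$,*
$$J(A,T)-J(A,T_0)=\int_Y\big(q(\xi,D,H)-2\lambda\chi\det H\big). \tag{9}$$
*In particular, $T_0$ is a minimizer if it satisfies (5).*

*(b) If $T_0$ satisfies (5), then for $L\ge1$ and every compatible pair on $U_L$,*
$$\int\rho_L\big(q(\xi,E,K)-2M_A:K\big)\ge f(A)-2M_A:A-CL^{-1/2}\big(1+\langle q(\cdot,E,K)\rangle_{U_L}\big). \tag{10}$$
*The same $C$ works for all translates of $q$.*

*Proof.* Let $(E,K)$ be compatible, $D=E-E_0$ and $H=K-K_0$. By the definition of $P$,
$$\begin{aligned}q(E,K)={}&q(E_0,K_0)+2M_A:H+\big[q(D,H)-2\lambda\chi\det H\big]\\&+2\big[N:D+\lambda\chi(\operatorname{cof}K_0:H+\det H)\big]+2(P-M_A):H .\end{aligned} \tag{11}$$

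We use two facts about the second line. First, (7) gives
$$\operatorname{curl}\operatorname{curl}D=-\lambda(\operatorname{cof}K_0:H+\det H). \tag{12}$$
This may be tested with $H^2$ functions, because $H^2\subset C^0$. Second, by (8), $\operatorname{cof}(P-M_A)=\operatorname{sym}\nabla p$ for some $p\in H^1_{\rm per}$. Hence
$$(P-M_A):H=\nabla p:\operatorname{cof}H,\qquad\operatorname{div}\operatorname{cof}H=0 .$$

If the pair is $Y$-periodic, both terms in the second line of (11) therefore integrate to zero over $Y$. For $K=K_T$ we also have $\langle H\rangle_Y=0$. This proves (a).

For (b), put $X=1+\langle q(\cdot,E,K)\rangle_{U_L}$, so that $\langle|D|^2+|H|^2\rangle_{U_L}\le CX$. Integrate (11) against $\rho_L$. Test (12) with $\rho_L\chi$, and integrate the term containing $p$ by parts. What remains of the second line is linear in $(D,H)$ and contains $\nabla\rho_L$ or $\nabla^2\rho_L$. Both are $O(L^{-3})$, so this line contributes $O(L^{-1}X)$.

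By periodicity,
$$\int\rho_L\,q(E_0,K_0)=f(A)+O(L^{-1}),\qquad\int\rho_LK_0=A+O(L^{-1}).$$

Finally, the bracket in the first line is at least $\mathcal B(\xi,H)=\bar q(\xi,H)-2\lambda\chi\det H$. The field $V=\zeta_LH$ satisfies $\|V\|^2\le CX$ and $\|\operatorname{curl}V\|^2\le CL^{-2}X$. Lemma 2 with $s=L^{-1/2}$ gives $\int\rho_L\mathcal B(\xi,H)\ge-CL^{-1/2}X$. None of the constants changes under translation. $\square$

## 4. The two Γ-inequalities

Let $\varepsilon^2/h\to\lambda\in(0,\infty)$, $\eta=h/\varepsilon$ and $[z]=\varepsilon\lfloor z/\varepsilon\rfloor$. Theorems A and B will both follow from one hypothesis.

**(H)** For almost every $z\in\omega$, the sequence $\big(\eta,\,Q^h([z]+\varepsilon\xi,x_3,\cdot)\big)$ homogenizes to $q(z,\xi,\cdot,\cdot)$. The form $q$ is measurable in $(z,\xi)$ and $Y$-periodic in $\xi$.

We define $J(z,A,T)$, $f(z,A)$, $M_A(z)$ and stability at $z$ from $q(z,\cdot)$.

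**Proposition 4.** *Assume (H) and let $u\in H^2_{\rm iso}$.*

*(i) $\mathcal E^+(u)\le\int_\omega f(z,\mathrm{II}_u)\,dz$.*

*(ii) There is $\nu\in L^1(\omega)$ with $\int_\omega\nu\le\mathcal E^-(u)$ such that, for almost every $z$ and every $A$ stable at $z$,*
$$\nu(z)\ge f(z,A)+2M_A(z):(\mathrm{II}_u(z)-A).$$

### Proof of (i)

*Step 1: smooth data.* The function $f(z,\cdot)$ is an infimum of continuous functions, and $0\le f(z,A)\le\frac\beta{12}|A|^2$. So the right side of (i) is upper semicontinuous under strong $H^2$ convergence. The left side is lower semicontinuous. We may therefore take $u$ as in (D). Write $A=\mathrm{II}_u$.

Let $(T_i)$ be a countable dense set of smooth triples. Given $\delta_0>0$, partition $\{A\ne0\}$ according to the first $i$ with $J(z,A,T_i)\le f(z,A)+\delta_0$. Keep finitely many pieces and approximate them from inside by compact sets. Choose tight cutoffs $\theta_i$ around these sets, with disjoint supports in $\omega\cap\{A\neq0\}$.

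Put $T(z)=\sum\theta_i(z)T_i$. Since $J(z,A,0)\le\frac\beta{12}|A|^2$, this makes $\int_\omega J(z,A,T)$ arbitrarily close to $\int_\omega f(z,A)$. It remains to prove
$$\mathcal E^+(u)\le\int_\omega J(z,A(z),T(z))\,dz \tag{13}$$
for a smooth $T=(B(z),w(z,\xi),\phi(z,\xi))$ of this kind. Denote its strains by $E(z,\xi)$ and $K(z,\xi)$. By (D), $B=\operatorname{sym}\nabla g+\gamma A$.

*Step 2: correctors below the scale $\varepsilon$.* Fix $\delta\in(0,1)$. For each cell $[z]+\varepsilon Y\subset\omega$, let $j_h(z)$ be the infimum of
$$\int_{Y\times I}Q^h\big([z]+\varepsilon\xi,x_3,\ E([z],\xi)+x_3(K([z],\xi)-\nabla^2\varphi)+\nabla_\eta\psi\big)$$
over $\varphi,\psi$ that vanish for $\xi$ near $\partial Y$ and satisfy
$$\|\varphi\|_{C^1}+\|\psi\|_\infty\le\delta,\qquad\|\nabla^2\varphi\|_\infty+\|\nabla_\eta\psi\|_\infty\le h^{-1/8}.$$
Put $j_h=0$ on the other cells.

The functions $j_h$ are uniformly bounded. Lemma 1(b), applied to arbitrary subsequences, gives $\limsup j_h(z)\le J(z,A,T)$ almost everywhere. By Fatou's lemma,
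$$\limsup\int_\omega j_h\le\int_\omega J(z,A,T). \tag{14}$$
In each cell choose a pair within $h$ of the infimum. These pairs join to functions $\varphi_h(\xi)$ and $\psi_h(\xi,x_3)$, which we set to zero on the other cells.

*Step 3: the deformation.* Evaluate all two-scale functions at $(z,\xi)=(x',x'/\varepsilon)$. Let $R=(\partial_1u,\partial_2u,n)$, and put
$$\Phi=\varepsilon^2(\phi+\varphi_h),\qquad b=Ag-\nabla\gamma-\tfrac\lambda2|\nabla_\xi\phi|^2e_3,$$
$$y^h=u+R\Psi,\qquad\Psi=(hx_3+\Phi+h\gamma)e_3-hx_3\nabla\Phi+hg+h\varepsilon(w+\psi_h)+h^2x_3b .$$
Then $y^h\to u$ uniformly.

The identities $\partial_{ij}u=-A_{ij}n$ and $\nabla n=\nabla u\,A$ give
$$F:=R^T\nabla_hy^h=\operatorname{diag}(1,1,0)+\nabla_h\Psi+\Psi_3A-e_3\otimes A\Psi=\mathrm{Id}+Z+hG+O(h^{3/2}),$$
where
$$Z=e_3\otimes\nabla\Phi-\nabla\Phi\otimes e_3,$$
$$G=(x_3+\gamma+\Phi/h)A+\nabla g+\nabla_\xi w-x_3\nabla^2\Phi+\nabla_\eta\psi_h+e_3\otimes(\nabla\gamma-Ag)+b\otimes e_3 .$$
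The matrix $Z$ is skew, $|Z|\le Ch^{1/2}$ and $|G|\le Ch^{-1/8}$. Hence $\det F>0$ for small $h$, and uniformly
$$\sqrt{F^TF}=\mathrm{Id}+h\operatorname{sym}G+\tfrac12\big(\nabla\Phi\otimes\nabla\Phi+|\nabla\Phi|^2e_3\otimes e_3\big)+o(h).$$

We also have, uniformly,
$$\Phi/h=\lambda\phi+O(\delta)+o(1),\qquad h^{-1/2}\nabla\Phi=\sqrt\lambda\,\nabla_\xi\phi+O(\delta)+o(1),$$
$$\nabla^2\Phi=\nabla_\xi^2\phi+\nabla_\xi^2\varphi_h+o(1).$$
With our choice of $b$, $g$ and $\gamma$, this gives
$$h^{-1}\big(\sqrt{F^TF}-\mathrm{Id}\big)=E+x_3(K-\nabla_\xi^2\varphi_h)+\operatorname{sym}\nabla_\eta\psi_h+O(\delta)+o(1).$$
The right side is $O(h^{-1/8})$ in $L^\infty$. By Step 2 it is bounded in $L^2$, independently of $\delta$.

Frame indifference, the uniform expansion of $W^h$ and (14) now yield
$$\limsup\mathcal E^h(y^h)\le\int_\omega J(z,A,T)+C\delta .$$
Letting $\delta\to0$ proves (13).

### Proof of (ii)

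By (i), $\mathcal E^-(u)<\infty$. Along a subsequence choose $y^h\to u$ with $\mathcal E^h(y^h)\to\mathcal E^-(u)$. Put
$$\nu_h=h^{-2}\int_IW^h(x,\nabla_hy^h)\,dx_3,$$
and let $K_h$ be as in (F). Extend both by zero outside $\omega$. Then $|K_h|^2\le\frac{12}\alpha\nu_h$.

We may assume that $\nu_h$ converges weakly* to a measure on $\omega$. Let $\nu$ be the density of its absolutely continuous part. Then $\int\nu\le\mathcal E^-(u)$.

For rational $\delta>0$, rational $M\in\mathbb S$ and $L\in\mathbb N$, define
$$\Lambda_h(z)=\int\rho_L(\xi)\,(\nu_h-2M:K_h)(z+\varepsilon\xi)\,d\xi+\delta\,\langle\nu_h(z+\varepsilon\,\cdot)\rangle_{U_L}.$$
The first term is at least $-C|M|^2$. Both terms are convolutions with approximate identities. So Fatou's lemma and (F) give
$$(1+\delta)\nu(z)-2M:\mathrm{II}_u(z)\ge\liminf_h\Lambda_h(z) \tag{15}$$
for almost every $z$, simultaneously for all such $\delta,M,L$.

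Fix such a $z$ at which (H) holds. Fix $A$ stable at $z$ and a rational $\delta>0$. Take a subsequence attaining the lower limit in (15), along which $(z-[z])/\varepsilon\to\tau$. Along it, $\langle\nu_h(z+\varepsilon\,\cdot)\rangle_{U_L}$ is bounded.

Set $\tilde y^h(\xi,x_3)=\varepsilon^{-1}y^h(z+\varepsilon\xi,x_3)$. Then $\nabla_\eta\tilde y^h=\nabla_hy^h$ and $h/\eta^2\to\lambda$. So $\tilde y^h$ has bounded von Kármán energy on $U_L$. By Lemma 1(a), the rescaled material homogenizes to $q_\tau=q(z,\cdot+\tau)$.

Let $w,v$ be given by (K3), and put
$$E=\lambda^{-1}\big(\operatorname{sym}\nabla w+\tfrac12\nabla v\otimes\nabla v\big),\qquad K=-\lambda^{-1}\nabla^2v .$$
This pair is compatible. With $X=\langle q_\tau(E,K)\rangle_{U_L}$, (K3) and (10) give
$$\begin{aligned}\liminf\Lambda_h(z)&\ge\int\rho_L\big(q_\tau(E,K)-2M:K\big)+\delta X\\&\ge f(z,A)-2M_A:A-C\big(L^{-1/2}+|M-M_A|\big)(1+X)+\delta X .\end{aligned}$$
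The constant $C$ is independent of $L$, $M$, $\delta$ and $\tau$. For $L$ large and $M$ close to $M_A$, the last line is therefore at least $f(z,A)-2M_A:A-\delta$.

Insert this in (15), let $M\to M_A$, and then let $\delta\to0$. $\square$

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** Take $\varepsilon=\sqrt h$. It suffices to show that every subsequence has a further subsequence with the stated Γ-limit.

Translations are continuous in $L^1$. So by (1) we may assume that, for almost every $z$,
$$m_h(z+\varepsilon S;\cdot,\cdot)\to q(z,\cdot,\cdot)$$
for all squares $S=\tau+tY$ with rational $\tau$ and $t$.

By Lemma 1(c), every subsequential limit of $(\eta,Q^h(z+\varepsilon\xi,x_3,\cdot))$ equals $q(z,\cdot,\cdot)$, which does not depend on $\xi$. By Lemma 1(a), the same holds with centres $[z]$. Thus (H) holds.

Given $A$, take $w=\phi=0$ and let $B$ minimize $q(z,\cdot,A)$. Then $N=0$, $\chi=0$ and $P$ is constant. This is a critical point satisfying (5). Hence every $A$ is stable and $f(z,A)=\bar q(z,A)$. Apply Proposition 4, with $A=\mathrm{II}_u(z)$ in part (ii). $\square$

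**Examples satisfying (1).** Suppose $Q^h$ has period $o(\sqrt h)$ in $x_1$ and $x_2$. Along a subsequence, its blow-up at $0$ on the scale $\sqrt h$ homogenizes. Every vector is a limit of periods of the blow-ups, so the limit is constant by Lemma 1(a). The blow-up at any other point is a translate by $o(1)$, modulo periods, and has the same limit. Lemma 1(c) gives (1).

Next let $W^h=W(x'/h,x_3,F)$, with $W$ stationary and ergodic. The unnormalized clamped energy of the slab of unit thickness is a bounded subadditive process. By [AK], its value per unit area $m(LY)$ converges almost surely to a deterministic $q$ as $L\to\infty$. Apply the ergodic theorem to $\sup_{L\ge L_0}|m(LY)-q|$ and let $L_0\to\infty$. This gives (1) almost surely.

Since (1) is local, such materials may be combined in countably many open grains covering almost all of $\omega$.

**Proof of Theorem B.** The blow-ups in (H) all equal $Q(\xi,x_3,\cdot)$. They homogenize to (3). Indeed, for competitors of bounded energy the planar block of $\operatorname{sym}\nabla_\eta\psi$ tends weakly to zero, so convexity gives the lower bound. The upper bound follows from $\psi=\eta\int_0^{x_3}b$, with smooth $b$ approximating the minimizer in (3). Parts 1 and 2 now follow from Proposition 4.

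For part 3, summing over square shells gives
$$\sum_{m\in\mathbb Z^2\setminus0}|m|^{-4}\le5+8\sum_{j\ge2}j^{-3}<7 .$$
By Fourier series and Cauchy–Schwarz,
$$\|\chi\|_\infty\le\frac{\sqrt7}{4\pi^2}\|N\|_{L^2(Y)}. \tag{16}$$
At a minimizer, $\|N\|_{L^2}^2\le\beta f(A)\le\beta^2|A|^2/12$. Hence $\|\chi\|_\infty\le\beta|A|/48$. If $\lambda|A|\le4\alpha/\beta$, then pointwise
$$2\lambda|\chi\det H|\le\lambda|\chi||H|^2\le\tfrac\alpha{12}|H|^2\le\bar q(\xi,H).$$
This implies (5). $\square$

## 6. Proof of Theorem C

Here $\bar q(H)=d|H|^2$, $N=E_0+\sigma K_0$ and $P=\sigma N+dK_0-\lambda\chi\operatorname{cof}K_0$.

**Part 1.** Consider the competitor that flattens the layer: $B=0$, $w=-\sigma\nabla\sigma/\lambda$, $\phi=-\sigma/\lambda$. It has
$$E_T+\sigma K_T=-\tfrac1{2\lambda}\nabla\sigma\otimes\nabla\sigma,\qquad K_T=A+\tfrac1\lambda\nabla^2\sigma .$$
A minimizer therefore satisfies
$$\lambda^2\|N\|_{L^2}^2\le\lambda^2\big(f(A)-d|A|^2\big)\le d\|\nabla^2\sigma\|_{L^2}^2+\tfrac14\|\nabla\sigma\|_{L^4}^4\le200d^2 .$$
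By (16) and $\sqrt{1400}<4\pi^2$, we get $\lambda\|\chi\|_\infty\le d$. So every $A$ is stable, and Theorem B applies.

**A critical point for the cosine profile.** Put $x=A_{22}/\kappa_0$ and
$$\phi=-\frac{x^2}{\lambda(1+x^2)}\,\sigma,\qquad B_{22}=0 .$$
Choose $B_{11}$, $B_{12}$ and $w=w(\xi_1)$ so that $N_{11}=N_{12}=0$. Then
$$N_{22}=\frac{A_{22}\,\sigma}{1+x^2},\qquad\lambda\chi=-d\mu\cos2\pi\xi_1,\qquad\mu=\frac{\sqrt{2r}\,x}{1+x^2}.$$
The stress $N$ has zero mean and zero divergence. The field $P$ depends only on $\xi_1$, and
$$P_{11}=d(A_{11}-\phi'')-\lambda\chi A_{22}=dA_{11}.$$
So (8) holds and this triple $T_0$ is critical. Direct integration gives
$$J(A,T_0)=f_*(A),\qquad(M_A)_{22}=dA_{22}\Big(1+\frac r{(1+x^2)^2}\Big)=\frac12\frac{\partial f_*}{\partial A_{22}}. \tag{17}$$

**Stability for $|\mu|\le\sqrt2$.** Condition (5) reads
$$\big\langle|H|^2+2\mu\cos(2\pi\xi_1)\det H\big\rangle_{kY}\ge0 .$$
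The cosine couples only frequencies $p=(m,n)$ and $p+e_1$. So we may fix $n$ and let $m$ run through a coset $\theta+\mathbb Z$.

For $p\ne0$ write $\hat H(p)=b_m\,p\otimes p/|p|^2$. For $p=0$ put $b_0=\hat H(0)_{22}$. Since $2\det H=\operatorname{cof}H:H$, the coset contributes at least
$$\sum_m|b_m|^2-|\mu|\sum_mt_m|b_m||b_{m+1}|. \tag{18}$$
For $n\ne0$ the weights are
$$t_m=\frac{n^2}{D_mD_{m+1}},\qquad D_m=m^2+n^2 .$$
For $n=0$ they vanish, except that $t_{-1}=t_0=1$ when the coset is $\mathbb Z$.

We claim that $\sum t_m^2\le2$. This is clear for $n=0$. For $n\ne0$ we have $t_m\le1$, since $t_m$ is the squared sine of the angle between $p$ and $p+e_1$. Summing the identity
$$\frac{1+4n^2}{D_mD_{m+1}}=\frac{1-2m}{D_m}+\frac{2m+3}{D_{m+1}}$$
gives $\sum t_m=\frac{2n^2}{1+4n^2}\sum D_m^{-1}$. The function $m\mapsto D_m^{-1}$ has a positive Fourier transform. By Poisson summation, the last sum is largest for $\theta=0$. Hence
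$$\sum t_m\le2\,\frac{1+\pi^2n^2/3}{1+4n^2}\le2,$$
which proves the claim.

Splitting the coset into alternate indices gives $\sum|b_m|^2|b_{m+1}|^2\le\frac14(\sum|b_m|^2)^2$. By Cauchy–Schwarz, (18) is at least $(1-|\mu|/\sqrt2)\sum|b_m|^2$. Therefore
$$A\text{ is stable and }f(A)=f_*(A)\quad\text{whenever}\quad\sqrt r\,|x|\le1+x^2. \tag{19}$$

**Part 2.** If $r\le4$, the inequality in (19) holds for all $x$. Apply Theorem B.

**Part 3.** For $A=\kappa\,e_2\otimes e_2$ with $\kappa\ge0$, the inequality in (19) holds exactly when $\kappa\notin(\kappa_-,\kappa_+)$. Theorem B covers these values.

Let $\ell(\kappa)=d(2\sqrt r\,\kappa_0\kappa-\kappa_0^2)$. With $x=\kappa/\kappa_0$,
$$f_*(\kappa\,e_2\otimes e_2)-\ell(\kappa)=d\kappa_0^2\,\frac{(1+x^2-\sqrt r\,x)^2}{1+x^2}. \tag{20}$$
So $\ell$ is the common tangent at $\kappa_-$ and $\kappa_+$. Proposition 4(ii) with $A=\kappa_-e_2\otimes e_2$, together with (17), gives $\mathcal E^-(u_\kappa)\ge|\omega|\ell(\kappa)$.

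For $\kappa_-<\kappa<\kappa_+$, approximate $u_\kappa$ in $L^2$ by cylinders whose curvature alternates between $\kappa_-$ and $\kappa_+$ on thin strips, with mean $\kappa$. Theorem B and the lower semicontinuity of $\mathcal E^+$ give $\mathcal E^+(u_\kappa)\le|\omega|\ell(\kappa)$.

Finally let $r\le8$, so that $|\mu|\le2$. The field $H$ in (9) is $Y$-periodic with mean zero. Its frequencies are integers, so $t_m\le\frac12$ for $n\ne0$, and there is no coupling for $n=0$. Thus (18) is nonnegative, and (9) gives $f=f_*$ for every $A$. The strict inequality now follows from (20). $\square$

## 7. Proof of Theorem D

Let $a$ be $1$-periodic, equal to $1$ on $(0,\frac12)$ and to $2$ on $(\frac12,1)$. Put $a_j=a(jx_1)$ on $\omega_+$ and $a_j=1$ elsewhere. Let $W_j=12a_j\operatorname{dist}^2(F,SO(3))$.

For fixed $j$, the coefficient is locally constant almost everywhere. By Theorem A, the bending energies on $U\in\{\omega,\omega_+,\omega_-\}$ Γ-converge as $h\to0$ to
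$$F_j(u;U)=\int_Ua_j|\mathrm{II}_u|^2 .$$
Let $u_0$ be a cylinder with $\mathrm{II}=e_1\otimes e_1$.

*Step 1: choice of the thickness.* For a functional $F$ put
$$\mathsf y_k(F)=\inf_y\{F(y)+k\|y-u_0\|_{L^2}^2\}.$$
The lower and upper Γ-limits of a sequence at $u_0$ are $\sup_k\liminf\mathsf y_k$ and $\sup_k\limsup\mathsf y_k$ [DM, Chapter 9].

By Γ-convergence and (F), we can choose $h_j\to0$ so that $\mathsf y_k(\mathcal E^{h_j})$, computed with $W_j$, is within $1/j$ of $\mathsf y_k(F_j)$. We require this for all $k\le j$ and all three domains. Then $\mathcal E^{h_j}$ and $F_j$ have the same lower and upper Γ-limits at $u_0$, along every subsequence. Pass to a subsequence along which $\mathcal E^{h_j}$ Γ-converges on all three domains.

*Step 2: the two halves.* Along a sequence $u_j\to u_0$ of bounded energy, $\mathrm{II}_{u_j}\rightharpoonup e_1\otimes e_1$. Hence $\mathcal E(u_0;\omega_-)=1$.

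On $\omega_+$, Cauchy–Schwarz gives $F_j(u;\omega_+)\ge\frac43\big(\int_{\omega_+}(\mathrm{II}_u)_{11}\big)^2$. The cylinders with curvature $4/(3a(jx_1))$ attain this bound. Hence $\mathcal E(u_0;\omega_+)=\frac43$.

*Step 3: the whole plate.* Suppose $\mathcal E(u_0;\omega)\le\frac73$. Take a recovery sequence $u_j$ for $F_j$, which by (D) we may assume smooth. Step 2 forces
$$F_j(u_j;\omega_+)\to\tfrac43,\qquad\mathrm{II}_{u_j}\to e_1\otimes e_1\ \text{ strongly in }L^2(\omega_-).$$
We show that strong convergence propagates along the rulings into $\omega_+$.

Write $\kappa=(\mathrm{II}_{u_j})_{11}$ and, where $\kappa\ne0$, $m=-(\mathrm{II}_{u_j})_{12}/\kappa$. The Gauss and Codazzi equations become
$$\partial_2\kappa+\partial_1(\kappa m)=0,\qquad\partial_2m+m\,\partial_1m=0 .$$
Start at a point $(s,t_0)$ with $\kappa\neq0$. Along the line $X(s,t)=s+(t-t_0)m(s,t_0)$, the slope $m$ is constant and
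$$\kappa(X(s,t),t)\,\partial_sX(s,t)=\kappa(s,t_0),\qquad\partial_sX=1+(t-t_0)\,\partial_1m(s,t_0). \tag{21}$$
This identity prevents $\kappa$ from vanishing along the line. It therefore holds as long as the line stays in $\omega$, and there $\partial_sX>0$. Distinct such lines cannot meet, because their slopes would agree at the meeting point.

By Fubini's theorem, along a subsequence there are distinct $t_0,t_1\in(-1,0)$ with $\mathrm{II}_{u_j}(\cdot,t_i)\to e_1\otimes e_1$ in $L^2(0,1)$. Choose sets $G_j\subset(0,1)$ with $|G_j|\to1$ such that:

- $\kappa(\cdot,t_0)\to1$ and $m(\cdot,t_0)\to0$ uniformly on $G_j$;
- the lines starting from $G_j$ stay in $\omega$ for $|t|<1$.

For $s\in G_j$, the function $\partial_sX(s,\cdot)$ is affine, positive on $(-1,1)$, and equal to $1$ at $t_0$. So $\partial_sX(s,t_1)\ge c>0$, with $c$ depending only on $t_0,t_1$. Changing variables,
$$\int_{G_j}|\kappa(X(s,t_1),t_1)-1|^2ds\le c^{-1}\|\kappa(\cdot,t_1)-1\|_{L^2}^2\to0 .$$
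By (21), $\partial_1m(\cdot,t_0)\to0$ in measure on $G_j$. After removing sets of vanishing measure from $G_j$, this convergence is uniform.

By (21) again, the lines from $G_j$ sweep out a subset of $\omega_+$ whose measure tends to $1$, and on it $\kappa\to1$ uniformly. Therefore
$$\liminf F_j(u_j;\omega_+)\ge\int_0^1a=\tfrac32 .$$
This contradicts $F_j(u_j;\omega_+)\to\frac43$. Hence $\mathcal E(u_0;\omega)>\frac73$. $\square$
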